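\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Relative epsilon multiplicity is a limit]{A short proof that the relative epsilon multiplicity is a limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Das proved that the limsup defining the relative $\varepsilon$-multiplicity of reduced standard graded algebras over an excellent local ring is a limit. We give a short proof from textbook commutative algebra. One degeneration, to a reduced version of the normal cone, turns the length in question into a finite sum of Hilbert functions. The proof needs no completion, no linear growth of primary decompositions and no Izumi-type inequality. We also remove the hypothesis on minimal primes from the theorem.
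\end{abstract}
\maketitle

\section{Introduction}
This paper gives a short proof of a theorem of Das on the $\varepsilon$-multiplicity of graded algebras. We begin with the definition, which is due to Ulrich and Validashti \cite{UV}.

Let $(R,m_R)$ be a Noetherian local ring. A graded ring $B=\bigoplus_{n\geq 0}B_n$ is a \emph{standard graded $R$-algebra} if $B_0=R$ and finitely many elements of $B_1$ generate $B$ over $R$. For a graded inclusion $A\subset B$ of such algebras, with $d=\dim B\geq 1$, the \emph{relative $\varepsilon$-multiplicity} is
$$\varepsilon(A\mid B)=\limsup_{n\to\infty}\frac{(d-1)!}{n^{d-1}}\,l_R\left(H^0_{m_R}(B_n/A_n)\right).$$
Here $l_R$ denotes length and $H^0_{m_R}(B_n/A_n)=(A_n:_{B_n}m_R^\infty)/A_n$. (If $d=0$, then $B_n=0$ for large $n$ and there is nothing to study.) This number can be irrational \cite{CHST}, so Hilbert polynomials alone cannot show that the limsup is a limit. Cutkosky proved that it is a limit for ideals \cite{C1} and for submodules of free modules \cite{C2} over analytically unramified rings. For graded algebras, Das proved the following.

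\begin{theorem*}[\cite{D1}, Theorem 5 and Proposition 2]
Let $R$ be an excellent local ring and let $A\subset B$ be standard graded $R$-algebras with $B$ reduced. Assume that $R$ is a field, or that no minimal prime of $B$ contracts to $m_R$. Then $\varepsilon(A\mid B)$ is a finite limit.
\end{theorem*}

The proof in \cite{D1}, which is the only one we know of, follows the method of \cite{C2}. Swanson's theorem on the linear growth of primary decompositions \cite{S} expresses the length as a difference of two lengths modulo $m_R^{cn}B$. After completing $R$, one reduces these to analytically irreducible components. There an Izumi-type inequality compares the adic filtration with that of a valuation, and the semigroup theorems of Kaveh and Khovanskii \cite{KK} give the limits. The extension to non-standard gradings in \cite{D2} rests on this argument. More recently Cutkosky \cite{C3} proved that the limit exists for ideals in every Noetherian local ring. His proof takes the analytically unramified case, in the form given in \cite{CL}, as an input.

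We prove the following statement, which contains both cases of the theorem of Das.

\begin{theorem*}[Theorem \ref{maintheorem} and Proposition \ref{general}]
Let $R$ be an excellent local ring and let $A\subset B$ be standard graded $R$-algebras, with $B$ reduced of dimension $d\geq 1$. Then
$$\varepsilon(A\mid B)=\lim_{n\to\infty}\frac{(d-1)!}{n^{d-1}}\,l_R\left(\frac{A_n:_{B_n}m_R^\infty}{A_n}\right),$$
and this limit is finite.
\end{theorem*}

The idea is to filter by the ideal $I=A_1B$ instead of $m_R$. Ulrich and Validashti \cite{UV} used $\gr_I(B)$ to bound the length from above. We refine the $I$-adic filtration to the filtration of Samuel, Rees and Nagata \cite{R}, whose associated graded ring $G$ is reduced and finite over $\gr_I(B)$. Its spectrum is Knutson's balanced normal cone \cite{Kn}. Apart from a term that is eventually polynomial in $n$, the module $(A_n:_{B_n}m_R^\infty)/A_n$ degenerates to a submodule $W_n\subset G_n$, and the family $(W_n)$ is itself closed under multiplication. Since $W_n$ has finite length, it lives on components of $G$ that are finitely generated algebras over the residue field. So nothing has to be truncated, and no two topologies have to be compared.

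It then remains to count dimensions in a graded domain over a field. We do this by the method of Okounkov \cite{O}, developed in \cite{KK,LM} and extended by Cutkosky \cite{C1} to arbitrary fields and, one component at a time, to reduced rings. Lemmas \ref{semigroup} and \ref{rees} and Theorem \ref{domain} below are known from the works just cited, and we include complete proofs of all three. What is new is the reduction in the proof of Theorem \ref{maintheorem}.

\section{Limits for reduced graded algebras}
Besides graded Noether normalization, we use four standard facts.
\begin{itemize}
\item[(F1)] Let $M$ be a finite graded module over a standard graded $R$-algebra, killed by a power of $m_R$. For large $n$, $l_R(M_n)$ is a polynomial in $n$ of degree $\dim M-1$, and it is zero if $\dim M\leq 0$ \cite[Theorem 4.1.3]{BH}.
\item[(F2)] For a proper ideal $I$ of a Noetherian ring $B$, we have $\dim\gr_I(B)\leq\dim B$ \cite[Theorem 4.5.6]{BH}.
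\item[(F3)] A reduced finitely generated algebra over an excellent ring has module-finite normalization. A Noetherian normal domain is the intersection of its localizations at height one primes, which are discrete valuation rings \cite[\S\S 17, 31, 34]{Mat}.
\item[(F4)] A valuation of a field extends to every field extension of finite degree $\rho$. The index of the value groups and the degree of the residue field extension are at most $\rho$ \cite[Chapter VI, \S 11]{ZS}.
\end{itemize}

The first lemma is a case of the results of \cite{KK}. The translation argument in its proof is Khovanskii's \cite{Kh}. For $\Gamma\subset\mathbb Z^r\times\mathbb Z_{>0}$, we call the last coordinate the degree and write $\Gamma_n=\{\alpha\mid(\alpha,n)\in\Gamma\}$.

\begin{lemma}\label{semigroup}
Let $\Gamma\subset\mathbb Z^r\times\mathbb Z_{>0}$ be closed under addition. Suppose that $\Gamma_n\neq\emptyset$ for all large $n$ and that the set $\{\alpha/n\mid(\alpha,n)\in\Gamma\}$ is bounded. Then there is an integer $q\geq 0$ such that $\#\Gamma_n/n^q$ has a finite positive limit.
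\end{lemma}
\begin{proof}
The group $\Lambda=\Gamma-\Gamma$ contains an element of degree one. After a linear change of coordinates that preserves degrees, we may therefore assume that $\Lambda=\mathbb Z^q\times\mathbb Z$. If $q=0$, then $\#\Gamma_n=1$ for large $n$, so let $q\geq 1$. The convex hull $\Delta\subset\mathbb R^q$ of the points $\alpha/n$, for $(\alpha,n)\in\Gamma$, is bounded. It has positive volume because $\Gamma$ spans $\mathbb R^{q+1}$. For every bounded convex set $P\subset\mathbb R^q$, the Riemann sums $\#(nP\cap\mathbb Z^q)/n^q$ tend to $\vol P$. Since $\Gamma_n\subset n\Delta$, we get $\limsup\#\Gamma_n/n^q\leq\vol\Delta$.

Now take finitely many elements $\gamma_i=(\alpha_i,n_i)$ of $\Gamma$, and let $P$ be the convex hull of the points $\alpha_i/n_i$. The set $Z=\Lambda\cap\sum_i[0,1]\gamma_i$ is finite. Write each $z\in Z$ as $a_z-b_z$ with $a_z,b_z\in\Gamma$, and put $\gamma=\sum_z b_z$. Then $\gamma+Z\subset\Gamma$. If $\alpha\in nP\cap\mathbb Z^q$, then $(\alpha,n)=\sum_i c_i\gamma_i$ with real $c_i\geq 0$, and so
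$$\gamma+(\alpha,n)\in\gamma+Z+\sum_i\lfloor c_i\rfloor\gamma_i\subset\Gamma.$$
Hence $\#\Gamma_{n+\deg\gamma}\geq\#(nP\cap\mathbb Z^q)$, which gives $\liminf\#\Gamma_n/n^q\geq\vol P$. As $\Delta$ is the union of an increasing sequence of such polytopes, $\#\Gamma_n/n^q$ tends to $\vol\Delta$.
\end{proof}

The next theorem is a form of the existence of volumes of graded linear series \cite{KK,C1}.

\begin{theorem}\label{domain}
Let $k$ be a field and let $D=\bigoplus_{n\geq 0}D_n$ be a graded domain of dimension $d$ that is a finite module over a standard graded $k$-subalgebra. For $n\geq 1$ let $V_n\subset D_n$ be $k$-subspaces such that $V_nV_{n'}\subset V_{n+n'}$, and suppose that $V_n\neq 0$ for all large $n$. Then $\dim_kV_n/n^{d-1}$ has a finite limit.
\end{theorem}
\begin{proof}
Choose a Noether normalization $k[z]=k[z_1,\ldots,z_d]\subset D$ with the $z_i$ homogeneous of positive degree. Let $\rho$ be the degree of the fraction field of $D$ over $k(z)$. Sending a polynomial to its lexicographically least exponent defines a valuation of $k(z)$ with value group $\mathbb Z^d$ and residue field $k$. By (F4), it extends to a valuation $w$ of the fraction field of $D$, with values in $\frac{1}{\rho!}\mathbb Z^d$ and with residue field of degree at most $\rho$ over $k$. The set
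$$\Gamma=\{(w(x),n)\mid n\geq 1,\ 0\neq x\in V_n\}$$
is closed under addition, and $\Gamma_n\neq\emptyset$ for large $n$.

Let $0\neq x\in V_n$. Its minimal polynomial over $k(z)$ has degree $s\leq\rho$ and has coefficients in the normal ring $k[z]$. Taking the component of degree $sn$ gives an equation $\sum_{i=0}^s a_ix^i=0$, where $a_s=1$ and $a_i\in k[z]$ is homogeneous of degree $(s-i)n$. Two of its nonzero terms must have the same value, so
$$(i-j)\,w(x)=w(a_j)-w(a_i)\quad\text{for some } i>j.$$
The entries of $w(a_i)$ and $w(a_j)$ lie in $[0,\rho n]$, so those of $w(x)/n$ lie in $[-\rho,\rho]$. Thus Lemma \ref{semigroup} applies, after scaling $w$ by $\rho!$, and $\#\Gamma_n/n^q$ has a finite positive limit for some $q$.

For $(\alpha,n)\in\Gamma$, let
$$L(\alpha,n)=\{x\in V_n\mid w(x)\geq\alpha\}\,/\,\{x\in V_n\mid w(x)>\alpha\},$$
so that $\dim_kV_n=\sum_{\alpha\in\Gamma_n}\dim_kL(\alpha,n)$. Division by an element of value $\alpha$ embeds $L(\alpha,n)$ in the residue field of $w$. Hence $\dim_kL(\gamma)$ attains a maximum $\mu\geq 1$ on $\Gamma$, say at an element $\gamma_0$ of degree $n_0$. If $0\neq y\in V_n$ and $\gamma=(w(y),n)$, then multiplication by $y$ embeds $L(\gamma_0)$ in $L(\gamma_0+\gamma)$. So the maximum is attained on all of $\gamma_0+\Gamma$, and
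$$\mu\,\#\Gamma_{n-n_0}\leq\dim_kV_n\leq\mu\,\#\Gamma_n\quad\text{for } n>n_0.$$
Therefore $\dim_kV_n/n^q$ has a finite positive limit. Finally $q\leq d-1$, because $\dim_kD_n=O(n^{d-1})$ by (F1).
\end{proof}

The following lemma goes back to Samuel, Rees and Nagata; see \cite{R,Kn}. It is the only step that uses excellence.

\begin{lemma}\label{rees}
Let $B$ be a reduced standard graded algebra over an excellent local ring and let $I$ be a proper homogeneous ideal of $B$. Then there are an integer $e\geq 1$ and homogeneous ideals $B=F_0\supset F_1\supset\cdots$, with $F_iF_j\subset F_{i+j}$ and $I\subset F_e$, such that
\begin{itemize}
\item[(i)] the ring $G=\bigoplus_{j\geq 0}F_j/F_{j+1}$ is reduced, and
\item[(ii)] $F_{j+e}=IF_j$ for all large $j$.
\end{itemize}
\end{lemma}
\begin{proof}
The extended Rees algebra $S=B[It,t^{-1}]$ is reduced. Its total ring of fractions $K$ is a finite product of fields and contains $B[t,t^{-1}]$. By (F3), the normalization $\overline S\subset K$ is finite over $S$, so it is a finite product of Noetherian normal domains. The nonzerodivisor $t^{-1}$ lies in only finitely many height one primes of $\overline S$. Each of these gives a discrete valuation of one factor of $K$, and hence by projection a map $v\colon K\to\mathbb Z\cup\{\infty\}$. Multiply these finitely many maps by positive integers so that they all take the same value $e\geq 1$ at $t^{-1}$, and let $\nu$ be their minimum. Then $\nu\geq 0$ on $B$, and
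$$\nu(x+y)\geq\min\{\nu(x),\nu(y)\},\qquad \nu(xy)\geq\nu(x)+\nu(y),\qquad \nu(x^p)=p\,\nu(x)$$
for all integers $p\geq 1$. For $x\in B$ and $i\in\mathbb Z$, the element $xt^i$ has no pole at a height one prime that does not contain $t^{-1}$. So (F3) gives
\begin{equation}\label{criterion}
xt^i\in\overline S\iff\nu(x)\geq ei.
\end{equation}
For $j\in\mathbb Z$, put $F_j=\bigoplus_n\{x\in B_n\mid\nu(x)\geq j\}$. These are homogeneous ideals with $F_0=B$ and $F_iF_j\subset F_{i+j}$, and $I\subset F_e$ by \eqref{criterion}.

The ring $G$ is bigraded by $j$ and $n$. Since $\nu(x^p)=p\,\nu(x)$, no nonzero bihomogeneous element of $G$ is nilpotent. This proves (i), because the lexicographically leading component of a nilpotent element is nilpotent.

For (ii), fix $r$ with $0\leq r<e$. By \eqref{criterion}, $\bigoplus_{i\in\mathbb Z}F_{ei+r}t^i$ is an $S$-submodule of $\overline S$. It is therefore finitely generated, say in $t$-degrees at most $i_0$. For $i\geq i_0$ we get
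$$F_{e(i+1)+r}=\sum_{h\leq i_0}I^{i+1-h}F_{eh+r}=IF_{ei+r},$$
as required.
\end{proof}

\begin{theorem}\label{maintheorem}
Let $R$ be an excellent local ring and let $A\subset B$ be standard graded $R$-algebras, with $B$ reduced of dimension $d$. Suppose that no minimal prime of $B$ contains $m_R$. Then $l_R\left(H^0_{m_R}(B_n/A_n)\right)/n^{d-1}$ has a finite limit.
\end{theorem}
\begin{proof}
The hypothesis gives $\dim B/m_RB<d$. Put $k=R/m_R$ and $C_n=A_n:_{B_n}m_R^\infty$, so that $C_nC_{n'}\subset C_{n+n'}$. Let $e$, $F_j$ and $G$ be given by Lemma \ref{rees} for the ideal $I=A_1B$.

We grade $\gr_I(B)$ and $G$ by the degree inherited from $B$. Then $\gr_I(B)$ is a standard graded $R$-algebra, generated over $B/I$ by $(I/I^2)_1=A_1$. Its dimension is at most $d$ by (F2). The maps $I^i/I^{i+1}\to F_{ei}/F_{ei+1}$ define a graded homomorphism $\gr_I(B)\to G$, which is finite by Lemma \ref{rees}(ii). For $a\in A_1$, let $a^*\in G_1$ be the class of $a$ in $F_e/F_{e+1}$.

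Since $A_n\subset I^n\subset F_{en}$, filtering $C_n$ by the $F_j$ gives
\begin{equation}\label{split}
l_R(C_n/A_n)=l_R(M_n)+l_R(W_n),
\end{equation}
where
$$M_n=\frac{C_n\cap F_{en}}{A_n},\qquad W_n=\bigoplus_{0\leq j<en}\frac{C_n\cap F_j}{C_n\cap F_{j+1}}\subset G_n.$$
We show that each term of \eqref{split}, divided by $n^{d-1}$, has a finite limit.

\emph{The first term.} By Lemma \ref{rees}(ii), $B_{n+1}\cap F_{e(n+1)}=A_1(B_n\cap F_{en})$ for large $n$. So $\bigoplus_n(B_n\cap F_{en})$ is a finite $A$-module, and so is its subquotient $M=\bigoplus_nM_n$. As each $M_n$ has finite length, one power of $m_R$ kills $M$. Next, $(I^i/I^{i+1})_n$ is zero for $i>n$ and equals $A_n$ for $i=n$. The pieces with $i<n$ thus form an ideal of $\gr_I(B)$ with quotient $A$, whence $\dim A\leq d$. By (F1), $l_R(M_n)$ is eventually a polynomial of degree at most $d-1$.

\emph{The second term.} The inequalities $j<en$ and $j'<en'$ imply $j+j'<e(n+n')$ and $j+e<e(n+1)$. Therefore
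\begin{equation}\label{mult}
W_nW_{n'}\subset W_{n+n'}\qquad\text{and}\qquad a^*W_n\subset W_{n+1}\quad\text{for } a\in A_1.
\end{equation}
Let $P_1,\ldots,P_s$ be the minimal primes of $G$. They are homogeneous, and their intersection is zero by Lemma \ref{rees}(i). Hence
$$l_R(W_n)=\sum_{i=1}^s l_R(V^i_n),\quad\text{where}\quad V^i_n=\frac{W_n\cap P_1\cap\cdots\cap P_{i-1}}{W_n\cap P_1\cap\cdots\cap P_i}\subset (G/P_i)_n.$$
Fix $i$, and write $D=G/P_i$ and $V_n=V^i_n$. The $V_n$ also satisfy \eqref{mult}, and it remains to show that $l_R(V_n)/n^{d-1}$ has a finite limit.

We may assume that some $V_{n_0}$ contains an element $x\neq 0$. A power of $m_R$ kills $x$ and $D$ is a domain, so $m_RD=0$. Thus $l_R(V_n)=\dim_kV_n$, and $D$ is finite over a standard graded $k$-subalgebra of dimension at most $d$, namely the image of $\gr_I(B)$. If $\dim D<d$, the limit is zero by (F1). If $\dim D=d$, then $a^*\notin P_i$ for some $a\in A_1$. Indeed, otherwise $D$ would be finite over $B/(I+m_RB)$, which has dimension less than $d$. Now $0\neq(a^*)^{n-n_0}x\in V_n$ for all $n\geq n_0$, and Theorem \ref{domain} gives the limit.
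\end{proof}

The components of $B$ that lie over $m_R$ contribute only a Hilbert polynomial. This settles the remaining cases, including the case where $R$ is a field.

\begin{proposition}\label{general}
For $d\geq 1$, Theorem \ref{maintheorem} holds without the hypothesis on the minimal primes of $B$.
\end{proposition}
\begin{proof}
Let $H=H^0_{m_R}(B)$, $B'=B/H$ and $A'=A/(H\cap A)$. The exact sequence
$$0\to H_n/(H_n\cap A_n)\to B_n/A_n\to B'_n/A'_n\to 0$$
stays exact under $H^0_{m_R}$, because its first term has finite length. So
$$l_R\left(H^0_{m_R}(B_n/A_n)\right)=l_R(H_n)-l_R(H_n\cap A_n)+l_R\left(H^0_{m_R}(B'_n/A'_n)\right).$$
By (F1), applied over $B$ and over $A$, the first two lengths on the right are eventually polynomials. The first has degree at most $d-1$ and bounds the second. Since $B$ is reduced, $H$ is the intersection of those minimal primes of $B$ that do not contain $m_R$. Hence either $B'=0$, or Theorem \ref{maintheorem} applies to $A'\subset B'$ over the excellent local ring $R/H_0$. As $\dim B'\leq d$, the third length divided by $n^{d-1}$ also has a finite limit.
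\end{proof}

\section{Applications}
The two corollaries below are contained in Cutkosky's results \cite{C2,C1}. For reduced excellent rings of positive dimension they were also derived in \cite{D1}.

\begin{corollary}\label{modules}
Let $R$ be an analytically unramified local ring of dimension $d$, and let $E$ be a submodule of $R^r$, where $r\geq 1$. Identify $R^r$ with the degree one part of $B=R[x_1,\ldots,x_r]$, and let $A=R[E]=\bigoplus_{n\geq 0}E^n\subset B$. Then
$$\varepsilon(A\mid B)=\lim_{n\to\infty}\frac{(d+r-1)!}{n^{d+r-1}}\,l_R\left(\frac{E^n:_{B_n}m_R^\infty}{E^n}\right),$$
and this limit is finite.
\end{corollary}
\begin{proof}
Flat base change to $\hat R$ preserves the inclusion $A\subset B$ and the lengths of the modules $H^0_{m_R}(B_n/A_n)$. The ring $\hat R$ is excellent, and $\hat R[x_1,\ldots,x_r]$ is reduced of dimension $d+r$. Now apply Proposition \ref{general}.
\end{proof}

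\begin{corollary}
Let $J$ be an ideal in an analytically unramified local ring $R$ of dimension $d$. Then
$$\varepsilon(J)=\lim_{n\to\infty}\frac{d!}{n^d}\,l_R\left(\frac{J^n:_Rm_R^\infty}{J^n}\right),$$
and this limit is finite.
\end{corollary}
\begin{proof}
Take $r=1$ and $E=J$ in Corollary \ref{modules}.
\end{proof}

\end{document}
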